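\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mod}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sl}{\mathcal{P}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Universal and unbounded wall crossing on $\PP^3$}
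\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the wall crossings for skew lines found by Alaoui Soulimani
and Gulbrandsen, we ask what Bridgeland wall crossing on $\PP^3$ can look
like in general. We prove that every projective morphism is a base change
of a wall crossing contraction, already for the Bayer--Macr\`i--Toda
stability conditions and Chern characters of ideals of space curves. We
also prove that geometric stability conditions on $\PP^3$ are not
determined by their central charges: arbitrarily many may share one, and
their moduli spaces for the class of two skew lines have unbounded
dimension. Finally, the principal component is not the union of the
geometric and algebraic loci, contrary to a conjecture of Wu and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland stability \cite{Bri07} on the projective plane is well
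understood. Call a stability condition \emph{geometric} if all skyscraper
sheaves $\OO_x$ are stable. On $\PP^2$, as on any surface, such a
condition is determined by its central charge and the phase of $\OO_x$
\cite{Bri08, Del23}. Its moduli spaces of stable objects are smooth of
the expected dimension, and wall crossing runs their minimal model
program \cite{LZ19}. Moreover the geometric stability conditions and
those coming from exceptional collections together fill a contractible
component of the stability manifold \cite{Li17}.

On $\PP^3$ one has the geometric stability conditions
$\sigma_{\alpha,\beta,s}$ of Bayer--Macr\`i--Toda \cite{BMT14, Mac14,
BMS16}, and the first examples resemble the planar theory. For twisted
cubics see Schmidt \cite{Sch20} and Xia \cite{Xia18}. For the class
$(1,0,-2,2)$ of the ideal of two skew lines, Alaoui Soulimani and
Gulbrandsen \cite{ASG23} find two walls, at each of which a projective
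bundle is blown down by a $K$-negative extremal contraction. They deduce
that the moduli spaces are projective. Projectivity is now known in great
generality \cite{LLL26, Proj26}. On the other hand, Rezaee \cite{Rez20}
found a wall crossing on $\PP^3$ which does not fit the minimal model
program. This leaves the question of what restrictions there are on the
morphisms that appear. Our first result says that, up to base change,
there are none beyond projectivity.

Write $\M_\sigma(v)$ for the moduli space of $\sigma$-semistable objects
with Chern character $v$. When $\sigma_0$ is on a wall and $\sigma_+$ is
in an adjacent chamber, we refer to the natural morphism
$\M_{\sigma_+}(v)\to\M_{\sigma_0}(v)$ as a \emph{wall crossing
contraction}.

\begin{thm}\label{thm:universal}
Let $X\to B$ be a projective morphism of quasi-projective schemes. Then
there exist
\begin{enumerate}
\item[(i)] a one dimensional subscheme $Y\subset\PP^3$, with
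$v=\ch(\I_Y)$,
\item[(ii)] stability conditions $\sigma_0$ and $\sigma_+$ of the form
$\sigma_{\alpha,\beta,s}$, the first on a wall for $v$ and the second in
an adjacent chamber,
\end{enumerate}
and a Cartesian diagram of schemes
\[
\begin{tikzcd}
X \ar[r]\ar[d] & \M_{\sigma_+}(v)\ar[d]\\
B \ar[r] & \M_{\sigma_0}(v).
\end{tikzcd}
\]
In particular, every projective scheme is a fiber of a wall crossing
contraction on $\PP^3$.
\end{thm}

Thus the fibers may be disconnected, nonreduced or of general type. This
is in the spirit of Vakil's ``Murphy's law'' \cite{Vak06}, but the
statement is global and holds up to isomorphism.

We next fix the Chern character and vary the stability condition over the
whole geometric locus. For a class of nonzero rank let
$\Delta=(\ch_1^2-2\ch_0\ch_2)/2\ch_0^2$, so that $\Delta=d$ for the ideal
of a curve of degree $d$. Let $Z_{\alpha,\beta,s}$ denote the central
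charge of $\sigma_{\alpha,\beta,s}$.

\begin{thm}\label{thm:unbounded}
Let $v=(1,0,-2,2)$, or let $v\in K_0(\PP^3)$ be any class of nonzero rank
with $\Delta(v)\ge 32$. For every $N$ there exist parameters
$(\alpha,\beta,s)$ and geometric stability conditions
$\tau_1,\dots,\tau_N$ on $\PP^3$ such that
\begin{enumerate}
\item[(a)] each $\tau_j$ has central charge $Z_{\alpha,\beta,s}$ and
gives $\OO_x$ phase $1$,
\item[(b)] each $\tau_j$ lies in the same connected component of the
geometric locus as $\sigma_{\alpha,\beta,s}$,
\item[(c)] the moduli spaces $\M_{\tau_j}(v)$ have pairwise different
dimensions.
\end{enumerate}
In particular $\dim\M_\sigma(v)$ is unbounded on the geometric locus.
\end{thm}

So the three chambers for skew lines in \cite{ASG23} are among infinitely
many in the geometric locus. For the quintic threefold, the stability
manifold and even its geometric locus are known to be disconnected
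\cite{Nor26, OY26}. The phenomenon in Theorem \ref{thm:unbounded} is
different, as it takes place inside one component.

Wu and Zhang \cite{WZ24} proposed a description of the geometric locus of
$\PP^3$ in terms of central charges, which Theorem \ref{thm:unbounded}
rules out. They also conjectured that the principal component
$\Stab^\dagger(\PP^3)$, that is the one containing the
$\sigma_{\alpha,\beta,s}$, is the union of the geometric and algebraic
loci and is contractible. The first half fails, even if ``algebraic'' is
only taken to mean that some heart $\Sl(\phi,\phi+1]$ has finite length.

\begin{thm}\label{thm:neither}
There is a nonempty open subset of $\Stab^\dagger(\PP^3)$ consisting of
stability conditions that are neither geometric nor algebraic.
\end{thm}

We point out what is not proved here. Contractibility of
$\Stab^\dagger(\PP^3)$ remains open. The objects parametrized by $X$ in
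Theorem \ref{thm:universal} are complexes, and we do not claim that the
contraction is birational. Also, the third extremal contraction found in
\cite{ASG23} is a base change of a wall crossing contraction by Theorem
\ref{thm:universal}, but we do not decide whether its target is itself a
Bridgeland moduli space.

The first two theorems come from one mechanism. As $(\alpha,\beta,s)$
tends to $(\frac12,-\frac52,0)$, the masses of $\OO(-2)$ and $\OO(-3)$
tend to zero. Stability of an object is then governed by a Kronecker
module, and we are free to modify the object by complexes built from
these two line bundles. Degenerations of this kind are studied in general
by Bolognese \cite{Bol20} and Broomhead--Pauksztello--Ploog--Woolf
\cite{BPPW22}, although we work with explicit hearts instead. For Theorem
\ref{thm:universal} we also build on the theorem of Reineke \cite{Rei13}
that every projective variety is a quiver Grassmannian, and on the idea,
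used by Ringel \cite{Rin18}, of transporting quiver Grassmannians along
exact embeddings.

Section \ref{sec:prelim} contains background, and Section \ref{sec:light}
sets up the mechanism. The three theorems are proved in Sections
\ref{sec:universal}, \ref{sec:unbounded} and \ref{sec:neither}. All
schemes are of finite type over $\CC$. We write $\OO=\OO_{\PP^3}$ and
$V=H^0(\OO(1))$.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard.

\subsection{Stability conditions}\label{sec:prelim:stab}

A stability condition is a pair $(Z,\Sl)$ of a central charge and a
slicing, and is required to have the support property. We say that it
\emph{has heart} $\A$ if $\A=\Sl(\phi,\phi+1]$ for some $\phi\in\RR$.

For $\alpha,s>0$ and $\beta\in\RR$, the double tilt construction
\cite{BMT14, Mac14, BMS16} gives a continuous family of geometric
stability conditions $\sigma_{\alpha,\beta,s}$ on $\PP^3$ with
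\[
Z_{\alpha,\beta,s}=-\ch_3^\beta+\alpha^2(\tfrac16+s)\ch_1^\beta
+i\big(\ch_2^\beta-\tfrac{\alpha^2}{2}\ch_0^\beta\big),
\qquad \ch^\beta=e^{-\beta H}\ch .
\]
Tensoring by a line bundle preserves the family and translates $\beta$.
With $x=t-\beta$ we have
\begin{equation}\label{eq:Zline}
Z_{\alpha,\beta,s}(\OO(t))=(x^2-\alpha^2)\big(\tfrac i2-\tfrac x6\big)
+s\alpha^2x .
\end{equation}
All line bundles are $\sigma_{\alpha,\beta,s}$-stable \cite[Proposition
4.1]{Sch20}. The shift that lies in $\Sl(0,1]$ is $\OO(t)$ if $x>\alpha$,
it is $\OO(t)[1]$ if $-\alpha<x\le\alpha$, and it is $\OO(t)[2]$ if
$x\le-\alpha$.

\subsection{Exceptional collections and moduli}\label{sec:prelim:exc}

Let $(E_0,E_1,E_2,E_3)$ be obtained from
$(\OO(-4),\OO(-3),\OO(-2),\OO(-1))$ by mutations. We use the following
facts from \cite{Bon89}; see also \cite{Bri05}. The collection is strong
and consists of vector bundles. The left mutation $L_{E_j}E_{j+1}$ is the
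kernel of the evaluation map $\Hom(E_j,E_{j+1})\tensor E_j\to E_{j+1}$,
which is surjective. The extension closure
\[
\A=\langle E_0[3],E_1[2],E_2[1],E_3\rangle
\]
is the heart of a bounded $t$-structure, with these four simple objects.
A tilting bundle identifies $\A$ with the category of modules over a
finite dimensional algebra; in particular $\OO_x\in\A$.

It follows that an object $E$ lies in $\A$ if and only if
\begin{equation}\label{eq:heart}
\Hom(S[j],E)=\Hom(E,S[-j])=0\quad
\text{for all simple $S\in\A$ and all $j>0$.}
\end{equation}
Any central charge that maps the four simple objects into a common
semiclosed half plane defines a stability condition with heart $\A$.
Conversely, if the simple objects lie in $\Sl(\phi,\phi+1]$ for some
stability condition, then that heart equals $\A$ \cite[Section 3]{Mac07}.

If $\sigma$ has heart $\A$, then $\M_\sigma(v)$ is King's projective
moduli scheme \cite{Kin94}, and wall crossing contractions are given by
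variation of GIT. Its dimension is bounded in terms of $\A$ and $v$
alone. For a local Artinian $\CC$-algebra $A$, the $A$-valued points of
the stable locus are the isomorphism classes of flat families over $A$.
If a family is filtered with factors that are flat families of semistable
objects of one phase, then it has the same classifying morphism as its
associated graded family.

We need one more heart. Let $\Mod$ consist of those $E$ for which
$R\Gamma(E(j))$ is concentrated in degree zero for $0\le j\le3$. By
Beilinson's theorem, $E\mapsto\bigoplus_{j=0}^3H^0(E(j))$ identifies
$\Mod$ with the category of finite dimensional graded $\Sym V$-modules
living in degrees $0,\dots,3$.

\subsection{Kronecker modules}\label{sec:prelim:kron}

A \emph{Kronecker module} $K$ of dimension $(a,b)$ is a linear map
$V\tensor K_0\to K_1$ with $\dim K_0=a$ and $\dim K_1=b$. Its
\emph{ratio} is $b/a\in[0,\infty]$. It is \emph{stable} if all nonzero
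proper submodules have strictly larger ratio, and \emph{semistable} if
none has smaller ratio. Semistable modules of a given ratio form an
abelian category of finite length, whose simple objects are the stable
ones. We write $N(a,b)$ for the moduli space of stable modules. The
category of Kronecker modules is hereditary, with Euler form
$aa'+bb'-4ab'$.

If $V\tensor K_0\to K_1$ is surjective with kernel $J$, let
\[
C(K)=\big[J\tensor\OO(-1)\to K_0\tensor\OO\big],
\]
placed in degrees $-1$ and $0$. Its rank is $\delta(K)=b-3a$. If the map
of free $\Sym V$-modules underlying $C(K)$ is injective in degrees
$\le3$, then $C(K)\in\Mod$. In that case $C(K)$ is the universal object
of $\Mod$ generated by $K$ in degrees $0$ and $1$.

\section{Light objects}\label{sec:light}

Let $Z_0$ be the value of $Z_{\alpha,\beta,s}$ at the boundary point
$(\frac12,-\frac52,0)$. By evaluating on line bundles with
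\eqref{eq:Zline} one finds
\begin{equation}\label{eq:Z0}
Z_0(E)=-\tfrac12(a+b)+i(b-a),\qquad a=\chi(E),\quad b=\chi(E(1)).
\end{equation}
We call an object \emph{light} if it lies in the triangulated subcategory
generated by $\OO(-3)$ and $\OO(-2)$. Then $Z_0$ vanishes on light
objects.

\subsection{Two sequences of hearts}

Define light exceptional bundles by $F_0=\OO(-2)$, $F_1=\OO(-3)$ and the
mutation sequences
\begin{equation}\label{eq:F}
0\to F_{k+1}\to F_k^{\oplus4}\to F_{k-1}\to0 .
\end{equation}
For $k\ge1$, the dual $F_k^\vee$ is a quotient of a direct sum of copies
of $\OO(3)$. By Section \ref{sec:prelim:exc} we have hearts
\begin{align*}
\B_k&=\langle\OO(-4)[3],\ F_{k+1}[2],\ F_k[1],\ \OO(-1)\rangle,\\
\A_k&=\langle\OO(-4)[3],\ F_{k+1}[2],\ (L_{F_k}\OO(-1))[1],\ F_k\rangle .
\end{align*}
For each of these simple objects $E$, both $R\Gamma(E)$ and
$R\Gamma(E(1))$ are concentrated in degree zero. Hence
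\[
K(E)=\big(V\tensor H^0(E)\to H^0(E(1))\big)
\]
is an exact functor from each heart to Kronecker modules. It takes the
two simple objects that are not light to modules of dimension $(1,0)$ and
$(0,1)$. So $K(E)=0$ if and only if $E$ is light.

\begin{lem}\label{lem:criterion}
Fix one of the hearts $\A_k$, $\B_k$ and a class $u$. The following holds
for every stability condition with this heart whose central charge is
sufficiently close to $Z_0$. Suppose $E$ is an object of the heart, of
class $u$, such that
\begin{enumerate}
\item $K(E)$ is stable,
\item $E$ has no nonzero light quotient,
\item every nonzero light subobject of $E$ has smaller phase than $E$.
\end{enumerate}
Then $E$ is stable.
\end{lem}

\begin{proof}
Let $E'\subset E$ be nonzero and proper. By (2) we have $K(E')\ne K(E)$,
and (3) covers the case $K(E')=0$. Otherwise $K(E')$ has larger ratio
than $K(E)$, so \eqref{eq:Z0} gives
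$\Im\big(Z_0(E')\overline{Z_0(E)}\big)<0$. Only finitely many classes can
occur for subobjects of objects of class $u$, so these strict
inequalities persist near $Z_0$.
\end{proof}

The module $K(\OO_x)$ has dimension $(1,1)$ and is stable. Moreover
$\Ext^j(\OO_x,F)=0$ for $j\le 2$ and every vector bundle $F$. Thus
$\OO_x$ satisfies (1) and (2) in all our hearts. In $\B_k$ it has no
nonzero light subobject, so it satisfies (3) too.

\begin{lem}\label{lem:BMT}
Suppose $(\alpha,\beta,s)$ is close to $(\frac12,-\frac52,0)$, with
$s>0$, and that $Z_{\alpha,\beta,s}$ has negative real part on
$\OO(-3)[2]$ and on $\OO(-2)[1]$. Then $\sigma_{\alpha,\beta,s}$
satisfies $\Sl(\frac12,\frac32]=\B_0$.
\end{lem}

\begin{proof}
By Section \ref{sec:prelim:stab}, the four simple objects of $\B_0$ are
stable with phases in $(0,2]$. Their central charges have negative real
part, by assumption and by \eqref{eq:Z0}. So the phases lie in
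$(\frac12,\frac32)$.
\end{proof}

\subsection{Monomial curves}

The last two sections require a supply of stable Kronecker modules coming
from sheaves on curves.

\begin{lem}\label{lem:monomial}
For integers $a\ge e\ge1$ there is a sheaf $G$ on $\PP^3$ with Hilbert
polynomial $et+a$ such that $H^1(G(t))=0$ for $t\ge-1$, and such that the
Kronecker module $K(G)$, of dimension $(a,a+e)$, is stable.
\end{lem}

\begin{proof}
Write $\langle j\rangle\in[0,e)$ for the residue of $j$ modulo $e$ and
let $c=\langle a\rangle$. The monomials $1,x,x^c,x^e$ define a finite
morphism $\PP^1\to\PP^3$. Let $G$ be the direct image of
$\OO_{\PP^1}(a-1)$. Only stability needs proof.

Here $K(G)$ consists of the polynomials of degree $<a$ and $<a+e$, and
$VK_0=K_1$. Let $0\ne W\subsetneq K_0$, and let $I\subset[0,a)$ be the
set of degrees of nonzero elements of $W$. Then $|I|=\dim W$, and $\dim
VW\ge|I+\{0,1,c,e\}|$. So it suffices to show that
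\[
\gamma:=|I+\{0,1,c,e\}|-|I|>e|I|/a .
\]
Let $\bar I\subset\ZZ/e$ be the image of $I$. Adding $e$ produces a new
element in each residue class of $\bar I$. This settles the case
$\bar I=\ZZ/e$. In the remaining cases let
\[
\rho=|(\bar I+c)\setminus\bar I|=|(\bar I-c)\setminus\bar I|.
\]
Since $\bar I+1\ne\bar I$, we have $\gamma\ge|\bar I|+\max(\rho,1)$. The
number of integers in $[0,a)$ congruent to $j$ is $(a+\langle
j-c\rangle-\langle j\rangle)/e$. Summing over $j\in\bar I$ gives
$|I|\le|\bar I|a/e$ if $\rho=0$, and $|I|<|\bar I|a/e+\rho$ if $\rho>0$.
As $e\le a$, we get $e|I|/a<\gamma$ in both cases.
\end{proof}

\section{Universality of wall crossing contractions}\label{sec:universal}

We first write $X$ as a quiver Grassmannian over $B$ and encode the
quiver representation by ideal sheaves of lines. We then enlarge the
result to a family of stable complexes $C(K)$. At a suitable wall, the
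stable extensions of light objects by $C(K)$ will correspond to
subrepresentations.

\subsection{A quiver Grassmannian}

This step is a relative form of the construction of Reineke \cite{Rei13}
and Hille \cite{Hil15}. Embed $X$ as a closed subscheme of $\PP^l\times
B$, with coordinates $y_0,\dots,y_l$ on $\PP^l$. Let $U_D$ be the dual of
the space of forms of degree $D$ in these coordinates. For $D\gg0$,
equations for $X$ give a map $U_D\tensor\OO_B\to\mathcal H$, where
$\mathcal H$ is a globally generated vector bundle on $B$.

Let $Q$ be the quiver with sources $0,\dots,l$, three sinks, and one
arrow from each source to each sink. Define a representation $\mathcal R$
of $Q$ in globally generated vector bundles on $B$ as follows. Place
$U_D\tensor\OO_B$ at each source, and place $U_D\tensor\OO_B$,
$U_{D-1}\tensor\OO_B$ and $\mathcal H$ at the sinks. The three maps
leaving source $j$ are the identity, contraction with $y_j$, and the map
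just described. Let $\mathbf e$ be the dimension vector which is $0$ at
the last sink and $1$ at the other $q=l+3$ vertices.

\begin{lem}\label{lem:grass}
The relative Grassmannian $\Gr_{\mathbf e}(\mathcal R)$ of
subrepresentations is isomorphic to $X$ over $B$.
\end{lem}

\begin{proof}
The identity maps force the line subbundles of $U_D$ to coincide. So a
point with values in a $B$-scheme is locally a pair of nowhere vanishing
functionals $\varphi$ and $\psi$, on forms of degree $D$ and $D-1$ and
taken up to units, such that $\varphi$ kills the equations of $X$ and
$\varphi(y_jf)=p_j\psi(f)$ for some functions $p_j$. The $p_j$ generate
the unit ideal, and $p_j\psi(y_kf)=p_k\psi(y_jf)$. Hence $\varphi$ and
$\psi$ are evaluation at $(p_0:\dots:p_l)$, up to units, and this point
lies on $X$. The converse is clear.
\end{proof}

\subsection{Ideal sheaves of lines}

For a line $L\subset\PP^3$ let $K_L=K(\I_L(1))$ and $T_L=K(\I_L(3))$.
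These have dimensions $(2,7)$ and $(16,30)$, and $C(K_L)\cong\I_L(1)$. We
shall use that, for a $0$-regular sheaf $G$, the module
$\bigoplus_{t\ge2}H^0(G(t))$ has a linear presentation. It follows that
any homomorphism $K(G(2))\to K(G'(2))$, with $G'$ a sheaf, comes from a
unique homomorphism $G\to G'$.

\begin{lem}\label{lem:lines}
The modules $K_L$ and $T_L$ are stable, and each determines $L$.
\end{lem}

\begin{proof}
For $K_L$ this is clear, since a nonzero linear form generates a
submodule of dimension $(1,4)$. By the remark above, $T_L$ determines $L$
and has only scalar endomorphisms. The maximal destabilizing submodule of
$T_L$ is invariant under the stabilizer of $L$ in $\mathrm{GL}(V)$, and
so is its socle. The nonzero proper invariant subspaces of
$H^0(\I_L(3))$ are $H^0(\I_L^2(3))$ and $H^0(\I_L^3(3))$. They generate
submodules of dimensions $(10,22)$ and $(4,13)$, whose ratios exceed
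$30/16$. So $T_L$ is polystable, and therefore stable.
\end{proof}

Choose distinct lines $L_i$, one for each vertex of $Q$, and abbreviate
$T_i=T_{L_i}$. As $\chi(K_{L_i},K_{L_j})=-3$, for each arrow $i\to j$ we
may choose a linear map $\xi_{ij}\colon V\tensor (K_{L_i})_0\to
(K_{L_j})_1$ representing a nonzero class in $\Ext^1(K_{L_i},K_{L_j})$.
For a representation $R$ of $Q$, with spaces $R_i$ and maps $R_{ij}$, let
\[
K_R=\bigoplus_iK_{L_i}\tensor R_i ,
\]
where we add $\sum\xi_{ij}\tensor R_{ij}$ to the multiplication map of
the direct sum. Then $G_R=C(K_R)$ is an iterated extension of the sheaves
$\I_{L_i}(1)$, so it is $0$-regular. Let $T_R=K(G_R(2))$. The functors
$K_R$ and $T_R$ are exact and make sense in families. Their values are
semistable, of ratios $7/2$ and $15/8$.

\begin{lem}\label{lem:subreps}
Every submodule $T\subset T_R$ of ratio $15/8$ equals $T_{R'}$ for a
unique subrepresentation $R'\subset R$.
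\end{lem}

\begin{proof}
Work in the category of semistable modules of ratio $15/8$. Then $T_R$
has a semisimple submodule coming from the sinks, with semisimple
quotient coming from the sources. There are no homomorphisms between the
two, by Lemma \ref{lem:lines}. The intersection of $T$ with the former
and its image in the latter determine subspaces $R_i'\subset R_i$ at all
vertices.

Let $\bar R$ be the subquotient of $R$ which has $R_i'$ at the sources
and $R_j/R_j'$ at the sinks. The image of $T$ in $T_{\bar R}$ is a
complement to the sink part. This splitting comes from a splitting of
$G_{\bar R}$, hence gives one of $K_{\bar R}$. So every class
$[\xi_{ij}]\tensor\bar R_{ij}$ vanishes. Thus $\bar R_{ij}=0$, which says
that $R'$ is a subrepresentation. The complement is unique, so
$T=T_{R'}$.
\end{proof}

From now on we place $T_i$ and $T_R$ in degrees $2$ and $3$, and so
regard them as light objects of $\Mod$. As a complex,
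\begin{equation}\label{eq:T}
T_i\cong\big[\OO(-3)^{\oplus34}\to\OO(-2)^{\oplus16}\big]
\end{equation}
in degrees $-1$ and $0$. Thus $T_i[1]$ lies in $\B_0$ and has rank $18$.

\subsection{A family of stable Kronecker modules}

Let $m$ be the total rank of $\mathcal R$ and put $r=m+18q-1$. This
choice will make our final objects have rank one.

\begin{lem}\label{lem:general}
For $n\ge3r$, a general Kronecker module $K'$ of dimension $(n,3n-r)$
has the following properties.
\begin{enumerate}
\item $C(K')$ is defined and lies in $\Mod$, and $\Hom(T_i,C(K'))=0$ for
all $i$.
\item If $S\subset K'$ is a submodule with $\delta(S)<0$, then the
dimension $(t_0,t_1)$ of $K'/S$ satisfies $t_1\le t_0<r/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions in (1) are open, so one example suffices. Let $M$ be the
direct sum of the cokernels of $r$ general $3\times4$ matrices of linear
forms and of $n-3r$ general linear forms. In degrees $0$ and $1$ the
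summands have dimensions $(3,8)$ and $(1,3)$, which add up to
$(n,3n-r)$. By the dual of the Hilbert--Burch complex, a summand of the
first kind is Cohen--Macaulay, is supported on a curve, and has its only
second syzygy in degree $4$. This gives $C(K')\in\Mod$. The curves miss
the lines $L_i$ and the planes do not contain them. Hence
\[
\Hom(T_i,C(K'))=\Hom(\I_{L_i}(1),\widetilde M)=H^0(\widetilde M(-1))=0 .
\]

For (2), let $S$ have dimension $(s_0,s_1)$. A dimension count shows that
a general module has such a submodule only if $s_0t_0+s_1t_1\ge4s_0t_1$.
Since $s_1<3s_0$, this gives $t_1\le t_0$. Also $t_1-3t_0=-r-\delta(S)>-r$,
so $2t_0<r$.
\end{proof}

\begin{pro}\label{pro:family}
For all $n\gg0$ there is a family of Kronecker modules on $B$,
\[
0\to K_{\mathcal R}\to\mathcal K\to K'\tensor\OO_B\to0,
\]
with $K'$ as in Lemma \ref{lem:general}, all of whose fibers are stable.
\end{pro}

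\begin{proof}
The fibers are to have dimension $(a,b)=(n+2m,\,3n-r+7m)$. Thus
$\delta=m-r<0$, and $a<b<3a$ for large $n$. Let
\[
\mathcal K_0=(K_{\mathcal R})_0\oplus\OO_B^{\,n},\qquad
\mathcal K_1=(K_{\mathcal R})_1\oplus\OO_B^{\,3n-r}.
\]
We must choose a map $\mu\colon V\tensor\OO_B^{\,n}\to\mathcal K_1$. As
$\mathcal K_1$ is globally generated, there is a finite dimensional space
$\Sigma$ of such maps, all with constant second component, that surjects
onto $\Hom(V\tensor\CC^n,\mathcal K_{1,p})$ for every $p\in B$. The
second component of a general $\mu\in\Sigma$ is a general module $K'$.

Suppose a fiber $\mathcal K_p$ has a nonzero proper submodule $S$ of
ratio at most $b/a$. Then $\delta(S)<0$. Submodules of $K_{\mathcal R_p}$
have $\delta\ge0$, so the image of $S$ in $K'$ has $\delta<0$. By Lemma
\ref{lem:general}(2), the dimension $(t_0,t_1)$ of $\mathcal K_p/S$
satisfies $t_0,t_1\le r/2+7m$. Moreover $t_1>t_0$, since this quotient
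has ratio at least $b/a>1$.

Fix such a pair $(t_0,t_1)$ and a point $p$. Pairs of subspaces
$(S_0,S_1)$ of these codimensions depend on at most $at_0+bt_1$
parameters. Since $\dim(S_0\cap\CC^n)\ge n-t_0$, asking a given pair to
be a submodule imposes at least $4(n-t_0)t_1$ independent linear
conditions on $\mu$. So the bad $\mu$ have codimension at least
\[
4(n-t_0)t_1-at_0-bt_1=n(t_1-t_0)+O(1),
\]
with a constant independent of $n$. For large $n$ this exceeds $\dim B$,
and then a general $\mu$ works for all $p$ at once.
\end{proof}

Write $C_p=C(\mathcal K_p)$. It is an extension of $C(K')$ by
$G_{\mathcal R_p}$, so it lies in $\Mod$ and contains $T_{\mathcal R_p}$.
By Lemma \ref{lem:general}(1), whenever $T$ is an iterated extension of
the $T_i$ we have
\begin{equation}\label{eq:homs}
\Hom(T,C_p)=\Hom(T,T_{\mathcal R_p}).
\end{equation}

\begin{lem}\label{lem:Cp}
The object $C_p$ lies in $\B_0$, where it has no nonzero light subobject
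or quotient.
\end{lem}

\begin{proof}
We check \eqref{eq:heart}. The second vanishing holds because $C_p$ is
the cone of a map between sums of $\OO(-1)$ and $\OO$, and $\OO\in\B_0$
by the Koszul complex. For the first, $R\Gamma(C_p(j))$ is concentrated
in degree $0$ for $0\le j\le3$. By the Koszul complex again,
$R\Gamma(C_p(4))$ then lives in degrees $\ge-3$. This also shows that
$\OO(-2)[1]$ and $\OO(-3)[2]$ have no nonzero maps to $C_p$. Finally,
there are no nonzero maps from shifts of $\OO(-1)$ or $\OO$ to light
objects.
\end{proof}

\subsection{The wall}

Consider the class
\[
v=[C_p]+q\,[T_i[1]],
\]
which depends neither on $p$ nor on $i$. Its rank is $m-r+18q=1$.

\begin{lem}\label{lem:hilbert}
For $n\gg0$, a twist of $v$ is the class of the ideal sheaf of a one
dimensional subscheme of $\PP^3$.
\end{lem}

\begin{proof}
The class $v$ is $n([\OO]-[\OO(-1)])$ plus a class independent of $n$.
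Twisting so that $c_1=0$ gives a Chern character $(1,0,-d,2d+g-1)$ with
integers $d=n^2/2+O(n)$ and $g=O(n^3)$. For large $n$ we have $d>0$ and
$g\le\binom{d-1}{2}$. A plane curve of degree $d$ together with finitely
many points then has these invariants.
\end{proof}

Fix such an $n$. As the family $\sigma_{\alpha,\beta,s}$ is preserved by
twisting, we may continue to work with $v$ itself.

\begin{lem}\label{lem:wall}
There is a stability condition $\sigma_0=\sigma_{\alpha,\beta,s}$ for
which all $C_p$ and all $T_i[1]$ are stable of the same phase. Nearby
members of the family have heart $\B_0$, and the difference between the
phases of $T_i[1]$ and $C_p$ has nonzero differential at $\sigma_0$.
\end{lem}

\begin{proof}
For $c>0$ and small $h>0$, let
\[
\alpha^2=\tfrac14+hc,\qquad\beta=-\tfrac52+hc,\qquad s=8h .
\]
By \eqref{eq:Zline}, as $h\to0$,
\[
h^{-1}Z(\OO(-2)[1])\to-1-\tfrac c6+ic,\qquad h^{-1}Z(\OO(-3)[2])\to-1 .
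\]
So Lemma \ref{lem:BMT} applies, and $\OO(-3)[2]$ has larger phase than
$\OO(-2)[1]$. By \eqref{eq:T}, the ray of $Z(T_i[1])$ tends to that of
$-1+iy$, where $y=48c/(150+8c)$. This function of $c$ has positive
derivative and takes all values in $(0,6)$. The ray of $Z(C_p)$ tends to
the one with $y=2(b-a)/(a+b)\in(0,2)$. By the implicit function theorem,
for each small $h$ we can choose $c$ so that the two rays agree, and they
cross transversally as $c$ varies.

For small $h$, all $C_p$ are stable by Lemmas \ref{lem:criterion} and
\ref{lem:Cp}. A subobject of $T_i[1]$ in $\B_0$ is given by a subcomplex
$\OO(-3)^{\oplus y}\to W\tensor\OO(-2)$ of \eqref{eq:T}, where $y\le4\dim
W-\dim VW$. If the subobject is nonzero and proper, Lemma \ref{lem:lines}
gives $y<\frac{34}{16}\dim W$. So it has smaller phase, and $T_i[1]$ is
stable.
\end{proof}

Let $\sigma_+$ be a general member of the family near $\sigma_0$, on the
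side where $T_i[1]$ has larger phase than $C_p$. Define a morphism
\[
g\colon B\to\M_{\sigma_0}(v),\qquad
p\mapsto\Big[C_p\oplus\bigoplus_iT_i[1]^{\oplus\mathbf e_i}\Big].
\]

\begin{pro}\label{pro:fiber}
The $\sigma_+$-semistable objects over $g(p)$ are exactly the quotients
$C_p/T_{R'}$, formed in $\Mod$, where $R'\subset\mathcal R_p$ is a
subrepresentation of dimension $\mathbf e$. They are all
$\sigma_+$-stable.
\end{pro}

\begin{proof}
Let $E$ be $\sigma_0$-semistable with the Jordan--H\"older factors of
$g(p)$. If some $T_i[1]$ is a subobject of $E$, it destabilizes $E$ for
$\sigma_+$. If not, then every nonzero subobject of the same
$\sigma_0$-phase contains $C_p$. When proper, such a subobject has class
$[C_p]+q'[T_i[1]]$ with $q'<q$. So $E$ is $\sigma_+$-stable.

Thus the objects in question are those that fit in a triangle
\[
T\xrightarrow{\ \iota\ }C_p\to E\to T[1],
\]
where $T$ is an iterated extension of the $T_i$ with multiplicities
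$\mathbf e$, and that satisfy $\Hom(T_i[1],E)=0$ for all $i$. The last
condition says that $\ker\iota$ contains no $T_i$. By \eqref{eq:homs},
$\iota$ factors through $T_{\mathcal R_p}$, so its kernel is an iterated
extension of the $T_i$. Hence the condition is that $\iota$ be injective.
Now apply Lemma \ref{lem:subreps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $\mathcal R'$ be the universal subrepresentation on $X=\Gr_{\mathbf
e}(\mathcal R)$. The family $C(\mathcal K)/T_{\mathcal R'}$ defines a
morphism $X\to\M_{\sigma_+}(v)$. In $\B_0$ this family is filtered, with
factors $C(\mathcal K)$ and $T_i[1]\tensor\mathcal R_i'$. So the diagram
in the theorem commutes, and we get a morphism
\[
X\to B\times_{\M_{\sigma_0}(v)}\M_{\sigma_+}(v).
\]
It suffices to show that this is bijective on points with values in any
local Artinian $\CC$-algebra $A$. It is then \'etale and bijective, hence
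an isomorphism.

We first note that $E\mapsto K(E)$ defines a morphism to $N(a,b)$ from an
open neighborhood of $g(B)$ in $\M_{\sigma_0}(v)$. Indeed, the
$\sigma_0$-semistable $E$ for which $K(E)$ is not stable form a closed
invariant set, so their image in the GIT quotient is closed. This image
misses $g(B)$, since every $E$ over $g(p)$ has $K(E)\cong\mathcal K_p$.
On the complement we use the universal property of the quotient.

An $A$-valued point of the fiber product consists of an $A$-valued point
of $B$, giving $\mathcal R_A$ and $\mathcal K_A$, and a flat family
$E_A$. By the previous paragraph $K(E_A)\cong\mathcal K_A$, and by
stability the isomorphism is unique up to a unit of $A$. The closed fiber
of $E_A$ is some $C_p/T_{R'}$, by Proposition \ref{pro:fiber}. This lies
in $\Mod$ and is generated in degree $0$. So $E_A$ is an $A$-flat graded
module, generated in degree $0$. By the universal property of $C$,
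\[
E_A\cong C(\mathcal K_A)/T
\]
for a uniquely determined $A$-flat submodule $T$.

Forgetting the $A$-action, $T$ is an iterated extension of copies of
$T_{R'}$. So it maps to zero in $C(K')\tensor A$, and is a submodule of
$T_{\mathcal R_A}$ of ratio $15/8$. By Lemma \ref{lem:subreps},
$T=T_{R_A'}$ for a unique $\CC$-linear subrepresentation
$R_A'\subset\mathcal R_A$. Since the functor $R\mapsto T_R$ is exact and
faithful, $R_A'$ is $A$-invariant.

It remains to see that $R''=\mathcal R_A/R_A'$ is free over $A$ at each
vertex. The module $T_{R''}$ is the part in degrees $2$ and $3$ of the
kernel of $E_A\to C(K')\tensor A$, so it is free. Let $\mathfrak m\subset
A$ be the maximal ideal. Exactness gives $T_{R''/\mathfrak
mR''}=T_{R''}/\mathfrak mT_{R''}$, and therefore
\[
\dim_\CC R''=\dim_\CC A\cdot\dim_\CC(R''/\mathfrak mR'').
\]
This forces $R''$ to be free. Thus $R_A'$ is an $A$-valued point of $X$,
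and it is the only one mapping to the given point.
\end{proof}

\section{Many stability conditions with one central charge}\label{sec:unbounded}

We now use the hearts $\A_k$. Both $F_k$ and $F_{k+1}[2]$ can be given
smaller phase than $\OO_x$ without destabilizing it. This is where
dimension three enters: on a surface, $F_{k+1}[2]$ would be a quotient of
$\OO_x$.

\subsection{The stability conditions}

For small $\epsilon>0$, let $\beta=-\frac52$ and
$\alpha^2=\frac14-2\epsilon$, and define $s>0$ by
$\alpha^2(1+6s)=\frac14$. Then \eqref{eq:Zline} gives
\begin{equation}\label{eq:Zeps}
Z_{\alpha,\beta,s}=Z_0+i\epsilon\rk .
\end{equation}
The light simple objects of $\A_k$ have positive rank, so we may give
them phase $\frac12$. On the other two, $Z_0$ takes the values
$-\frac12\pm i$, which have phases in $(\frac35,\frac75)$. So when
$\epsilon$ is small, depending on $k$, there is a stability condition
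$\sigma_{k,\epsilon}$ with central charge \eqref{eq:Zeps} and
$\Sl(\frac25,\frac75]=\A_k$.

Condition (3) in Lemma \ref{lem:criterion} is automatic for
$\sigma_{k,\epsilon}$ when $\epsilon$ is small. In particular
$\sigma_{k,\epsilon}$ is then geometric, and $\OO_x$ has phase $1$.

\begin{lem}\label{lem:connected}
For small $\epsilon$, the stability condition $\sigma_{k,\epsilon}$ lies
in the component of the geometric locus that contains the family
$\sigma_{\alpha,\beta,s}$.
\end{lem}

\begin{proof}
For one of our hearts $\A$, let $U(\A)$ be the set of geometric stability
conditions with heart $\A$. It is connected. Indeed, after rotating so
that $\A=\Sl(0,1]$, the number $Z(\OO_x)$ is not real, because $\OO_x$ is
stable but not simple. We can move it to $i$ by a path of linear maps
fixing the real axis. With this normalization, the conditions on $Z$ are
convex.

We claim that $U(\B_k)$ meets both $U(\A_k)$ and $U(\B_{k+1})$. Let $S$
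be one of the two light simple objects of $\B_k$. Choose a stability
condition with $\Sl(\frac12,\frac32]=\B_k$ and central charge near $Z_0$,
such that $S$ is the only simple object of phase $\frac32$. By Lemma
\ref{lem:criterion} it is geometric.

Let $\A'=\A_k$ if $S=F_k[1]$, and $\A'=\B_{k+1}$ if $S=F_{k+1}[2]$. The
simple objects of $\A'$ are $S[-1]$, two simple objects of $\B_k$ other
than $S$, and a shift $S'$ of a mutated bundle. The mutation sequence
shows that $S'\in\B_k$, and we have $\Hom(S,S')=0$. Hence all four lie in
$\Sl[\frac12,\frac32)$, and so in $\Sl(\frac12-\eta,\frac32-\eta]$ for
small $\eta>0$. Thus our stability condition is also in $U(\A')$, as
claimed.

Finally $U(\B_0)$ contains some $\sigma_{\alpha,\beta,s}$, by Lemma
\ref{lem:BMT} applied with $(\alpha,\beta)=(\frac12,-\frac52)$ and small
$s$.
\end{proof}

\subsection{Large families of stable objects}

Let $\kappa=2-\sqrt3$. For any class $w$, the numbers $c_k=\chi(F_k,w)$
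satisfy $c_{k+1}=4c_k-c_{k-1}$ by \eqref{eq:F}. Solving the recursion
gives
\begin{equation}\label{eq:growth}
\chi(w(3))>\kappa\,\chi(w(2))\quad\Longrightarrow\quad
\chi(F_k,w)\to+\infty .
\end{equation}

\begin{pro}\label{pro:large}
Let $u$ be a class whose Hilbert polynomial $f(t)=\chi(u(t))$ satisfies
\begin{enumerate}
\item[(a)] $0<f(0)<f(1)\le2f(0)$,
\item[(b)] $f(1)-f(0)>f(2)-f(1)>f(3)-f(2)$,
\item[(c)] $f(3)>\kappa f(2)$ and $f(-1)>\kappa f(-2)$.
\end{enumerate}
Then there are numbers $d_k\to\infty$ such that
$\dim\M_{\sigma_{k,\epsilon}}(u)\ge d_k$ for $k\gg0$ and all sufficiently
small $\epsilon$, depending on $k$.
\end{pro}

\begin{proof}
By (a), Lemma \ref{lem:monomial} provides a sheaf $G$ on a curve such
that $K(G)$ is stable of dimension $(f(0),f(1))$. We shall modify $G$ by
light objects.

\emph{The objects.} Since $G$ is supported in codimension two,
$\Ext^j(G,F)=0$ for $j\le1$ and every vector bundle $F$. Together with
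$\Ext^2(G,\OO(-4))=H^1(G)^\vee=0$, this shows by \eqref{eq:heart} that
$G\in\A_k$. The vanishing in Lemma \ref{lem:monomial} also gives
\[
\Ext^1(F_k,G)=0,\qquad
\Ext^2(G,F_{k+1})^\vee=H^1(F_{k+1}^\vee\tensor G(-4))=0 .
\]
So $G$ has no nonzero light quotient. The spaces $W=\Hom(F_k,G)$ and
$W'=\Ext^3(G,F_{k+1})^\vee$ have dimensions $\chi(F_k,G)$ and
$\chi(F_{k+1},G(-4))$. Form the universal extension
\[
0\to W'\tensor F_{k+1}[2]\to G^+\to G\to0
\]
in $\A_k$.

Recall that $F_k$ and $F_{k+1}$ are exceptional bundles with
$\Ext^*(F_k,F_{k+1})=0$. The long exact sequences therefore give
$\Hom(F_k,G^+)=W$ and
\begin{equation}\label{eq:rigid}
\Hom(G^+,S)=\Ext^1(G^+,S)=0\quad\text{for $S=F_k$ and $S=F_{k+1}[2]$.}
\end{equation}
As $F_k$ is simple, $G^+$ contains $(W\tensor F_k)\oplus(W'\tensor
F_{k+1}[2])$. For subspaces $W_0\subset W$ of dimension $z$ and
$W_0'\subset W'$ of codimension $y$, let
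\[
E=G^+\big/\big((W_0\tensor F_k)\oplus(W_0'\tensor F_{k+1}[2])\big).
\]
This has class $[G]-z[F_k]+y[F_{k+1}]$. It has no nonzero light quotient,
and $K(E)=K(G)$. So $E$ is $\sigma_{k,\epsilon}$-stable for small
$\epsilon$, by Lemma \ref{lem:criterion}.

Different pairs of subspaces give nonisomorphic objects. Indeed, by
\eqref{eq:rigid} an isomorphism between two such quotients lifts to an
endomorphism of $G^+$. This acts on the stable module $K(G)$ by a scalar.
After subtracting the scalar, its image is a light quotient of $G^+$,
hence zero.

\emph{The class.} The Hilbert polynomial of $w=[G]-u$ vanishes at $0$ and
$1$. So $w$ is a light class, and we may write
\[
w=z_k[F_k]-y_k[F_{k+1}].
\]
Using $\chi(F_k,F_{k+1})=0$ and Serre duality we find
\[
z_k=\chi(F_k,w),\qquad y_k=\chi(F_{k+1},w(-4)).
\]
Also $y_k=z_{k-1}$, by \eqref{eq:F}. Condition (b) gives
$\chi(w(3))>\chi(w(2))>0$, so $z_k$ and $y_k$ tend to infinity by
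\eqref{eq:growth}. By (c), the same is true of
\[
\dim W-z_k=\chi(F_k,u)\quad\text{and}\quad
\dim W'-y_k=\chi(F_{k+1},u(-4)).
\]
For large $k$ we may therefore take $z=z_k$ and $y=y_k$. This gives an
injective morphism to $\M_{\sigma_{k,\epsilon}}(u)$ from a product of two
Grassmannians, of dimension
\[
d_k=z_k\,\chi(F_k,u)+y_k\,\chi(F_{k+1},u(-4))\longrightarrow\infty.
\qedhere
\]
\end{proof}

\begin{exam}\label{ex:skew}
Let $Y$ be a pair of skew lines and $u=[\I_Y(-5)]$. The values
$f(-2),\dots,f(3)$ are $-8,0,4,5,4,2$, so (a), (b) and (c) hold. Here
$G=\OO_L(3)$ for a line $L$. The construction works from $k=1$ on, and
gives $d_1=26$, $d_2=232$ and $d_3=3098$. For comparison, the two
components of the Hilbert scheme have dimensions $8$ and $11$.
\end{exam}

\begin{lem}\label{lem:twist}
If $v$ has nonzero rank and $\Delta(v)\ge32$, then $u=\pm v(t_0)$
satisfies the hypotheses of Proposition \ref{pro:large} for a suitable
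sign and integer $t_0$.
\end{lem}

\begin{proof}
Let $r$ be the rank, and define $\rho>8$ by $\rho^2=2\Delta(v)+\frac13$.
By Riemann--Roch,
\[
\chi(v(t))=r\big(\tfrac16x^3-\tfrac12\rho^2x\big)+c,
\qquad x=t+2+\ch_1(v)/r,
\]
for some constant $c$. Choose the sign so that $\pm c\ge0$. Then
$\pm\chi(v(t))$ has a local maximum $M\ge|r|\rho^3/3$, say at $t^*$. With
$\eta=t-t^*$, it equals
\[
M-|r|\big(\tfrac12\rho\eta^2+\tfrac16\theta\eta^3\big)
\quad\text{for some $\theta\in\{1,-1\}$.}
\]
For $|\eta|\le4$ this function is strictly concave. Its values there lie
between $M/2$ and $M$, because $8\rho+\frac{32}3\le\frac16\rho^3$. So the
integer $t_0$ with $t^*-2<t_0\le t^*-1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
The statement is unaffected by twisting $v$, and shifting objects
identifies $\M_\sigma(v)$ with $\M_\sigma(-v)$. By Example \ref{ex:skew}
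and Lemma \ref{lem:twist} we may therefore replace $v$ by a class $u$ as
in Proposition \ref{pro:large}.

The dimension of $\M_{\sigma_{k,\epsilon}}(u)$ has an upper bound $D_k$
that does not depend on $\epsilon$. Choose large integers
$k_1<\dots<k_N$ with $d_{k_{j+1}}>D_{k_j}$. Then choose one $\epsilon$
that is small enough for all of them, and let
$\tau_j=\sigma_{k_j,\epsilon}$. The dimensions of the moduli spaces
increase strictly with $j$, which is (c). Part (a) holds by construction,
and (b) is Lemma \ref{lem:connected}.
\end{proof}

\section{Beyond the geometric and algebraic loci}\label{sec:neither}

Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK14} observed that the
phases of stable Kronecker modules can be dense in an arc. On $\PP^3$
there is room for two Kronecker categories, and the two arcs may cover
the whole circle. The gluing we use is a simple case of that of
Collins--Polishchuk \cite{CP10}.

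\begin{proof}[Proof of Theorem \ref{thm:neither}]
Consider the semiorthogonal decomposition
$D^b(\PP^3)=\langle\D_1,\D_2\rangle$, where $\D_1$ is generated by
$\OO(-4),\OO(-3)$ and $\D_2$ by $\OO(-2),\OO(-1)$. The components have
hearts
\[
\langle\OO(-4)[5],\OO(-3)[4]\rangle
\quad\text{and}\quad
\langle\OO(-2)[1],\OO(-1)\rangle ,
\]
each equivalent to the category of Kronecker modules. Give each the
central charge
\[
(a,b)\mapsto 2b-3a+\tfrac i{10}(a+b).
\]
By Lemma \ref{lem:monomial} there are stable modules of every rational
ratio in $(1,2]$. So the phases of stable objects are dense in a
neighborhood of $[\frac18,\frac78]$. Now rotate the stability condition
on $\D_1$ so that all phases decrease by $\theta\in[0,\frac12]$. Call the
resulting slicings $\Sl_1$ and $\Sl_2$.

Every semistable object is a shift of an object in one of the two hearts.
Comparing their simple objects shows that
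\begin{equation}\label{eq:glue}
\Hom(\Sl_1(\phi_1),\Sl_2(\phi_2))=0\quad\text{if $\phi_2\le\phi_1+2$.}
\end{equation}
We claim that $\Sl(\phi)=\Sl_1(\phi)\oplus\Sl_2(\phi)$ is a slicing. The
vanishing of homomorphisms follows from \eqref{eq:glue} and
semiorthogonality. Every object has a filtration by semistable objects of
$\D_2$, followed by semistable objects of $\D_1$. Whenever a factor in
$\D_2$ is followed by one in $\D_1$ of at least the same phase, their
extension splits by \eqref{eq:glue}. So we can reorder and merge factors
to obtain a Harder--Narasimhan filtration. The support property is
inherited from the two components.

We get a path of stability conditions on $\PP^3$, parametrized by
$\theta$. At $\theta=0$ the heart is generated by shifts of
$\OO(-4),\dots,\OO(-1)$ with no homomorphisms of degree $\le0$ between
distinct members. For a fixed full exceptional collection, the stability
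conditions with a heart of this kind lie in one connected set
\cite[Section 3]{Mac07}. As $\B_0$ is another such heart, Lemma
\ref{lem:BMT} shows that the path lies in $\Stab^\dagger(\PP^3)$.

Now take $\theta=\frac12$. Every stable object lies in $\D_1$ or $\D_2$,
and $\OO_x$ lies in neither. So the stability condition is not geometric.
The phases of stable objects are dense in $\RR$. If some
$\Sl(\phi,\phi+1]$ had finite length, its simple objects would form a
basis of $K_0(\PP^3)$. There would then be finitely many of them, and no
semistable object could have phase slightly larger than $\phi$. So the
stability condition is not algebraic.

The same argument applies after any small perturbation of the two central
charges. This gives an open subset of $\Stab^\dagger(\PP^3)$.
\end{proof}

\end{document}
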